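\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[bookmarks]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{subsection}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\fraku}{\mathfrak{u}}
\DeclareMathOperator{\opH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\Hbul}{\opH^\bullet}

\begin{document}

\title[Cohomology rings of infinitesimal unipotent radicals]{Cohomology rings of infinitesimal unipotent radicals: \\ a short proof}
\author{Claude}
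\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $P_J = L_J \ltimes U_J$ be a parabolic subgroup of a simple algebraic group in characteristic $p$, and let $h$ be the Coxeter number. Drupieski, Nakano and Ngo proved that $\Hbul((U_J)_1,k)$ is isomorphic as a graded $L_J$-algebra to $S^\bullet(\fraku_J^*)^{(1)} \otimes \Hbul(\fraku_J,k)$ if $p > 3(h-1)$, or if $P_J$ is a Borel subgroup and $p > 2(h-1)$. In this paper we give a short proof that works for every parabolic subgroup when $p > 2(h-1)$. It uses one standard spectral sequence and an elementary estimate on sums of roots. Kostant's theorem, Steinberg's tensor product theorem and the linkage principle are not needed. The method also recovers the computation of $\Hbul((U_J)_1,L(\lambda))$ for $\lambda$ in the bottom $p$-alcove.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}

In odd characteristic, the cohomology of a first Frobenius kernel is the abutment of a spectral sequence whose $E_2$-page is the tensor product of a polynomial ring with ordinary Lie algebra cohomology. One would like to know when the spectral sequence collapses, and when the abutment is then isomorphic to the $E_2$-page as a ring. For unipotent groups either property can fail, as Carlson and Nakano have shown by many examples \cite{CN}.

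For the unipotent radical $U_J$ of a parabolic subgroup $P_J = L_J \ltimes U_J$ of a simple group, both properties hold once $p$ is large enough. Friedlander and Parshall established the collapse for $p>h$ \cite[Corollary 2.6, Remark 2.7(b)]{FP}, and Drupieski, Nakano and Ngo determined the ring structure \cite[Theorem 3.1.1]{DNN}. The proof in \cite{DNN}, which is the only one we know of, begins with the characteristic $p$ version of Kostant's theorem \cite{FP,PT,UGA}. This describes the $L_J$-module $\Hbul(\fraku_J,k)$. Steinberg's tensor product theorem then gives the composition factors of the $E_2$-page, and the linkage principle splits the filtration on the abutment. Finally, products are controlled by two weight lemmas, one for Borel subgroups and one, with a weaker bound, for the other parabolic subgroups.

In this paper we show that there is no need to compute $\Hbul(\fraku_J,k)$. It is enough that this space is a subquotient of the exterior algebra $\Lambda^\bullet(\fraku_J^*)$.

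\subsection{Main results}

Our notation is collected in Section \ref{subsection:notation}. The main result, Theorem \ref{theorem:ring}, states that for $p>2(h-1)$ and for every set $J$ of simple roots there is an isomorphism of graded $L_J$-algebras
\[
\Hbul((U_J)_1,k) \cong S^\bullet(\fraku_J^*)^{(1)} \otimes \Hbul(\fraku_J,k).
\]
This contains \cite[Theorem 3.1.1]{DNN}, where $p>3(h-1)$ is assumed for $J \neq \emptyset$.

Section \ref{section:lifting} contains a weight estimate and a formal consequence of the spectral sequence. Together they show that the edge map $\Hbul((U_J)_1,k) \to \Hbul(\fraku_J,k)$ has exactly one $T$-equivariant section. In Section \ref{section:ring} the same estimate shows that this section is multiplicative, and that it remains unique when $T$ is replaced by the connected kernel of a root $\alpha$ of $L_J$. The section therefore commutes with the root subgroup of $\alpha$, and hence with all of $L_J$. This completes the proof. Section \ref{section:coefficients}, which is not needed for the main result, reproves the theorem with coefficients \cite[Theorem 2.2.1]{DNN} by the same method. We do not treat the results of \cite{DNN} on $(P_J)_1$ or on quantum groups.

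Several ingredients are borrowed. The use of weights to force the collapse goes back to \cite{FP}. The idea of using weights to show that a lift of the Lie algebra cohomology is closed under products is from \cite{DNN}, and a general criterion based on such a lift appears in \cite[\S 3]{CN}. Lemmas \ref{lemma:rho} and \ref{lemma:rootlattice} are classical, and we include their proofs. The shift by $\rho$ in the first comes from Kostant \cite{Kos}, and estimates of this kind are familiar from the work of Andersen and Jantzen \cite{AJ}. Our contribution is Lemma \ref{lemma:key}, which extends \cite[Lemma 2.1.4]{DNN} to four arbitrary weights of the exterior algebra with the same bound on $p$, together with the deduction of $L_J$-equivariance from uniqueness. The former replaces Kostant's theorem, and the latter replaces Steinberg's theorem and the linkage principle.

\subsection{Notation} \label{subsection:notation}

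Throughout, $G$ is a simple, simply connected algebraic group over an algebraically closed field $k$ of odd characteristic $p$, and $T$ is a maximal torus with character group $X$. We write $\Phi \supset \Phi^+ \supseteq \Delta$ for the roots, positive roots and simple roots, $W$ for the Weyl group, $(\cdot,\cdot)$ for a $W$-invariant inner product, and $\rho$ for the half-sum of $\Phi^+$. The highest coroot is $\alpha_0^\vee$, so that $(\rho,\alpha_0^\vee) = h-1$. The root subgroup and the reflection attached to $\alpha \in \Phi$ are $U_\alpha$ and $s_\alpha$. The simple $G$-module with dominant highest weight $\lambda$ is $L(\lambda)$.

Fix $J \subseteq \Delta$, and let $P_J = L_J \ltimes U_J$ be the corresponding parabolic subgroup. The Levi factor $L_J \supseteq T$ has root system $\Phi_J$ and Weyl group $W_J$, and the weights of $\fraku_J = \Lie(U_J)$ are the roots in $\Phi^+ \setminus \Phi_J$. The first Frobenius kernel of $U_J$ is $(U_J)_1$. Put $\calS = S^\bullet(\fraku_J^*)^{(1)}$, with generators in degree two, and let $\calS^+$ be its ideal of elements of positive degree. The superscript denotes the Frobenius twist, which multiplies weights by $p$.

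Let $\Gamma$ be the set of weights of $\Lambda^\bullet(\fraku_J^*)$, and let $\Sigma$ be the set of weights of $\bigoplus_{i>0} S^i(\fraku_J^*)$. Thus $-\Gamma$ consists of the sums of distinct roots in $\Phi^+ \setminus \Phi_J$, including $0$, while $-\Sigma$ consists of the nonempty sums of such roots with repetitions allowed. Both sets are $W_J$-stable. The set $\Sigma$ is closed under addition and is disjoint from $\Z\Phi_J$. In particular, $0 \notin \Sigma$.

\section{\texorpdfstring{Lifting Lie algebra cohomology to $(U_J)_1$}{Lifting Lie algebra cohomology to UJ1}} \label{section:lifting}

\subsection{Weight estimates}

The first two lemmas do not involve $p$.

\begin{lemma} \label{lemma:rho}
If $\mu \in \Gamma$ and $\beta \in \Phi$, then $|(\mu+\rho,\beta^\vee)| \leq h-1$.
\end{lemma}

\begin{proof}
We have $\mu+\rho = \frac{1}{2}\sum_{\gamma \in \Phi^+} \pm\gamma$ for some choice of signs, so
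\[
|(\mu+\rho,\beta^\vee)| \leq \tfrac{1}{2} \sum_{\gamma \in \Phi^+} |(\gamma,\beta^\vee)| = \tfrac{1}{4} \sum_{\gamma \in \Phi} |(\gamma,\beta^\vee)|.
\]
The last sum depends only on the $W$-orbit of $\beta$. For dominant $\beta$, the middle expression equals $(\rho,\beta^\vee)$, which is at most $h-1$.
\end{proof}

\begin{lemma} \label{lemma:rootlattice}
If $0 \neq \sigma \in \Z\Phi$, then $(\sigma,\beta^\vee) \geq 2$ for some $\beta \in \Phi$.
\end{lemma}

\begin{proof}
Write $\sigma = \beta_1 + \cdots + \beta_m$ as a sum of as few roots as possible. If $(\beta_i,\beta_1) < 0$ for some $i$, then $\beta_1+\beta_i$ is a root or zero, and the sum can be shortened. Hence $(\sigma,\beta_1^\vee) \geq (\beta_1,\beta_1^\vee) = 2$.
\end{proof}

\begin{lemma} \label{lemma:key}
Suppose $p>2(h-1)$. Then $\mu_1+\mu_2 \neq \mu_3+\mu_4+p\sigma$ for all $\mu_1,\ldots,\mu_4 \in \Gamma$ and $\sigma \in \Sigma$.
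\end{lemma}

\begin{proof}
Otherwise $p\sigma = (\mu_1+\rho)+(\mu_2+\rho)-(\mu_3+\rho)-(\mu_4+\rho)$. Choose $\beta$ as in Lemma \ref{lemma:rootlattice}. Pairing with $\beta^\vee$ and applying Lemma \ref{lemma:rho} gives $2p \leq 4(h-1)$, a contradiction.
\end{proof}

\subsection{The spectral sequence}

Let $M$ be a finite-dimensional rational $P_J$-module, and set
\[
\calH = \Hbul((U_J)_1,M) \qquad \text{and} \qquad \calK = \Hbul(\fraku_J,M).
\]
The $L_J$-module $\calK$ is a subquotient of the Koszul complex $\Lambda^\bullet(\fraku_J^*) \otimes M$. We use the standard first quadrant spectral sequence of $L_J$-modules
\begin{equation} \label{eq:specseq}
E_2^{2i,j} = S^i(\fraku_J^*)^{(1)} \otimes \opH^j(\fraku_J,M) \Rightarrow \opH^{2i+j}((U_J)_1,M),
\end{equation}
whose odd columns are zero; see \cite[Proposition 1.1]{FP} or \cite[I.9.20]{Jan}. It is a special case of a spectral sequence that exists for the first Frobenius kernel of any algebraic group when $p \neq 2$. For $M=k$ it is a spectral sequence of algebras, and $E_2 = \calS \otimes \calK$ has the tensor product multiplication. For general $M$ it is a module over the spectral sequence for $k$. The bottom row $\calS$ of the latter consists of permanent cycles, so the differentials in \eqref{eq:specseq} are $\calS$-linear. There are $L_J$-equivariant edge maps
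\[
\varphi: \calS \to \Hbul((U_J)_1,k) \qquad \text{and} \qquad \pi: \calH \to \calK.
\]
The map $\varphi$ is an algebra homomorphism, and so is $\pi$ when $M = k$. Put $\calI = \ker \pi$.

\begin{proposition} \label{proposition:lift}
Suppose that $\calK$ and $\calS^+ \otimes \calK$ have no weight in common. Then $\calI$ has the same weights as $\calS^+ \otimes \calK$, and $\pi$ has a unique $T$-equivariant linear section $\psi: \calK \to \calH$. This section preserves degrees, and the map
\[
\theta: \calS \otimes \calK \to \calH, \qquad f \otimes x \mapsto \varphi(f)\psi(x),
\]
is bijective.
\end{proposition}

\begin{proof}
A differential starting in column zero is a $T$-homomorphism from a submodule of $\calK$ to a subquotient of $\calS^+ \otimes \calK$, so it vanishes. Column zero generates $E_2$ over $\calS$. By induction on the page, all differentials vanish and $E_\infty = \calS \otimes \calK$. Thus $\pi$ is onto, and $\calI$ has a filtration with associated graded module $\calS^+ \otimes \calK$. Since $T$-modules are semisimple, $\pi$ has a $T$-equivariant section in each degree. The section is unique because $\Hom_T(\calK,\calI) = 0$.

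If $f \in S^i(\fraku_J^*)^{(1)}$ and $x \in \opH^j(\fraku_J,M)$, then $\varphi(f)\psi(x)$ lies in filtration degree $2i$ and represents $f \otimes x \in E_\infty^{2i,j}$. So $\theta$ induces a bijection of associated graded spaces. The filtration is finite in each degree, hence $\theta$ is bijective.
\end{proof}

\section{\texorpdfstring{The ring structure of $\Hbul((U_J)_1,k)$}{The ring structure of H(UJ1,k)}} \label{section:ring}

\subsection{Multiplicativity and equivariance}

We now take $M = k$ and show that the map $\theta$ respects both the product and the action of $L_J$.

\begin{theorem} \label{theorem:ring}
Let $J \subseteq \Delta$ be arbitrary, and suppose $p>2(h-1)$. Then
\[
\Hbul((U_J)_1,k) \cong S^\bullet(\fraku_J^*)^{(1)} \otimes \Hbul(\fraku_J,k)
\]
as graded $L_J$-algebras, the right-hand side being the usual tensor product of algebras.
\end{theorem}

\begin{proof}
The weights of $\calK$ lie in $\Gamma$, so those of $\calS^+ \otimes \calK$ lie in $\Gamma + p\Sigma$. By Lemma \ref{lemma:key} with $\mu_4 = 0$, the set $\Gamma+p\Sigma$ is disjoint from $\Gamma+\Gamma$, which contains $\Gamma$. Hence Proposition \ref{proposition:lift} applies, and no weight of $\calI$ lies in $\Gamma+\Gamma$.

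If $x,y \in \calK$ are weight vectors, then $\psi(x)\psi(y) - \psi(xy)$ belongs to $\calI$ and has weight in $\Gamma+\Gamma$, so it is zero. Also $\psi(1)=1$. Thus $\psi$ is an algebra homomorphism. The ring $\calH$ is graded-commutative and $\varphi(\calS)$ lies in even degrees, so $\varphi(\calS)$ is central. Therefore the bijection $\theta$ is an isomorphism of graded algebras.

It remains to show that $\psi$ is $L_J$-equivariant. Let $\alpha \in \Phi_J$, and let $T_\alpha = (\ker \alpha)^\circ \subset T$ be the subtorus of codimension one that centralizes $U_\alpha$. Suppose that a weight $\mu \in \Gamma$ of $\calK$ and a weight $\mu'+p\sigma \in \Gamma+p\Sigma$ of $\calI$ agree on $T_\alpha$. Their difference then lies in $\Q\alpha$ and is killed by $1+s_\alpha$, so
\[
\mu + s_\alpha\mu = \mu' + s_\alpha\mu' + p(\sigma+s_\alpha\sigma).
\]
Since $s_\alpha\mu, s_\alpha\mu' \in \Gamma$ and $\sigma+s_\alpha\sigma \in \Sigma$, this contradicts Lemma \ref{lemma:key}. Hence $\Hom_{T_\alpha}(\calK,\calI) = 0$, and $\psi$ is the only $T_\alpha$-equivariant section of $\pi$. For $g \in U_\alpha$, the map $g\psi g^{-1}$ is also such a section, so it equals $\psi$. As $L_J$ is generated by $T$ and the $U_\alpha$ with $\alpha \in \Phi_J$, the maps $\psi$ and $\theta$ are $L_J$-equivariant.
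\end{proof}

\subsection{\texorpdfstring{The bound on $p$}{The bound on p}}

The hypothesis on $p$ cannot be weakened to $p \geq 2h-3$ for all $G$ and $J$. In type $B_2$, with $J = \emptyset$ and $p=5$, a computer calculation reported in \cite[Example 3.2.1]{DNN} shows that the two sides are not isomorphic as graded $T$-algebras; see also \cite[\S 5]{CN}. For a particular $J$, however, the proof may give more.

\begin{remark}
Let $c_J$ be the maximum over $\beta \in \Phi$ of $\sum_{\gamma \in \Phi^+ \setminus \Phi_J} |(\gamma,\beta^\vee)|$. For each $\beta$, the integers $(\mu,\beta^\vee)$ with $\mu \in \Gamma$ lie in an interval of length $c_J$. An equality in Lemma \ref{lemma:key} would therefore force $2p \leq 2c_J$. The bound on $p$ entered the proof only through that lemma, so Theorem \ref{theorem:ring} holds for all odd $p > c_J$.
\end{remark}

\section{\texorpdfstring{Coefficients in $L(\lambda)$}{Coefficients in L(lambda)}} \label{section:coefficients}

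\subsection{}

Proposition \ref{proposition:lift} also applies to the simple modules in the bottom $p$-alcove. Here we do not assume $p>2(h-1)$, so equivariance requires a different argument. The statement is \cite[Theorem 2.2.1]{DNN}, which sharpened \cite[Remark 2.7(b)]{FP}.

\begin{theorem} \label{theorem:module}
Let $J \subseteq \Delta$, and let $\lambda$ be a dominant weight with $(\lambda+\rho,\alpha_0^\vee) < p$. Then
\[
\Hbul((U_J)_1,L(\lambda)) \cong S^\bullet(\fraku_J^*)^{(1)} \otimes \Hbul(\fraku_J,L(\lambda))
\]
as graded $L_J$-modules.
\end{theorem}

\begin{proof}
Take $M = L(\lambda)$. Let $\Gamma_\lambda$ be the $W_J$-stable set of weights of $\Lambda^\bullet(\fraku_J^*) \otimes L(\lambda)$, and put
\[
D = \{ \mu \in X : |(\mu+\rho,\beta^\vee)| < p \text{ for all } \beta \in \Phi \}.
\]
Each weight $\nu$ of $L(\lambda)$ satisfies $|(\nu,\beta^\vee)| \leq (\lambda,\alpha_0^\vee)$ for all $\beta \in \Phi$, so $\Gamma_\lambda \subseteq D$ by Lemma \ref{lemma:rho}. By Lemma \ref{lemma:rootlattice},
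\begin{equation} \label{eq:separation}
\text{if $\mu,\mu' \in D$ and $\mu-\mu' \in p\Z\Phi$, then $\mu = \mu'$.}
\end{equation}
In particular, $\Gamma_\lambda + p\Sigma$ is disjoint from $D$, and Proposition \ref{proposition:lift} applies. We obtain $\calH = \calB \oplus \calI$, where $\calB = \psi(\calK)$ has its weights in $\Gamma_\lambda$ and $\calI$ has its weights in $\Gamma_\lambda+p\Sigma$. It suffices to show that $\calB$ is $L_J$-stable, for then $\psi = (\pi|_{\calB})^{-1}$ and $\theta$ are $L_J$-equivariant.

The space $\calB$ is the sum of the weight spaces $\calH_\mu$ with $\mu \in \Gamma_\lambda$, so it is stable under the normalizer of $T$ in $L_J$. This normalizer and the groups $U_{-\alpha}$ with $\alpha \in J$ generate $L_J$. The group $U_{-\alpha}$ acts by the operators $\sum_{n} t^n Y^{(n)}$ for $t \in k$, where the divided power $Y^{(n)}$ lowers weights by $n\alpha$. Each $Y^{(n)}$ is a polynomial in the $Y^{(p^r)}$ with $r \geq 0$ (see \cite[I.7, II.1]{Jan}). So we need only check that
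\[
\mu - p^r\alpha \notin \Gamma_\lambda + p\Sigma \qquad \text{for $\mu \in \Gamma_\lambda$, $\alpha \in J$ and $r \geq 0$.}
\]
For $r=0$, we have $\mu-\alpha+\rho = s_\alpha(s_\alpha\mu+\rho)$ with $s_\alpha\mu \in \Gamma_\lambda \subseteq D$, so $\mu-\alpha \in D$, as required. For $r \geq 1$, suppose that $\mu-p^r\alpha = \mu'+p\sigma$ with $\mu' \in \Gamma_\lambda$ and $\sigma \in \Sigma$. Then $\mu=\mu'$ by \eqref{eq:separation}, so $\sigma = -p^{r-1}\alpha \in \Z\Phi_J$. This is impossible.
\end{proof}

\end{document}
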